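\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mf{d}}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\m}{\mf{m}}
\newcommand{\p}{\mf{p}}
\newcommand{\s}{\mf{s}}
\newcommand{\z}{\mf{z}}
\newcommand{\fa}{\mf{a}}
\newcommand{\fb}{\mf{b}}
\newcommand{\fc}{\mf{c}}
\newcommand{\fe}{\mf{e}}
\newcommand{\ff}{\mf{f}}
\newcommand{\ii}{\mf{i}}
\newcommand{\fj}{\mf{j}}
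\newcommand{\fk}{\mf{k}}
\newcommand{\fr}{\mf{r}}
\newcommand{\ft}{\mf{t}}
\newcommand{\fu}{\mf{u}}
\newcommand{\fv}{\mf{v}}
\newcommand{\fw}{\mf{w}}
\newcommand{\Nor}{\on{N}}
\newcommand{\Cen}{\on{Z}}

\begin{document}

\title{Compact Dirac Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Manin pair $(\dd,\g)$ gives rise to a theory of moment maps with values in a homogeneous space $D/G$. The exact Dirac Lie groups of Li-Bland and Meinrenken are examples in which this target is itself a group. We prove that there are no other compact simply connected examples: every such $D/G$ is a compact semisimple Dirac Lie group. We also list the Manin pairs that occur. We then determine the structure of the effective transitive actions with coisotropic stabilizers on compact simply connected manifolds. As a consequence, the effective Dirac Lie group structures with non-abelian support on a compact simple Lie group are classified in terms of real flag manifolds.
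\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

A \emph{Manin pair} $(\dd,\g)$ consists of a Lie algebra $\dd$ with an invariant metric and a Lagrangian subalgebra $\g$. Alekseev and Kosmann-Schwarzbach \cite{AKS} attached to these data a theory of moment maps with values in $D/G$. It contains the usual moment maps, those for Poisson Lie group actions, and the group-valued moment maps of \cite{AMM}. The trivial bundle $D/G\times\dd$ is an exact Courant algebroid \cite{Se,LM1}. Thus $D/G$ has a parallelism in the sense of generalized geometry: a frame of $TM\oplus T^*M$ with constant inner products and constant structure functions. In this form the same spaces appear in Poisson Lie T-duality \cite{KS} and as the `generalised parallelisations' of supergravity \cite{LSW}.

In the three classical theories the target $D/G$ is a group, and the moment map for a product of Hamiltonian spaces is the product of the moment maps. Li-Bland and Meinrenken \cite{LM2} identified the structure responsible for this, the \emph{Dirac Lie group}. Extending Drinfel'd's theorem \cite{Dr}, they classified Dirac Lie groups by \emph{Dirac Manin triples} $(\dd,\g,\h)_\beta$. The exact Dirac Lie groups correspond to Manin pairs together with a subalgebra $\h$ complementary to $\g$.

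Two questions remain. How special are the Dirac Lie groups among all the spaces $D/G$? And which Dirac Lie group structures exist on a given compact group? A general Manin pair admits no complementary subalgebra. Our first result says that for a compact, simply connected target such a subalgebra always exists.

\begin{theorem}\label{th:A}
Suppose that a Lie algebra $\dd$ with an invariant metric acts transitively, with Lagrangian stabilizers, on a compact simply connected manifold $M$. Let $\g$ be a stabilizer. Then $\g$ has a compact semisimple complement $\h\subseteq\dd$. The corresponding simply connected group $H$ acts freely and transitively, and $(M\times\dd,\,M\times\g)$ is an exact Dirac Lie group structure on $M\cong H$.

The Manin pairs $(\dd,\g)$ that arise in this way are precisely the direct sums of a pair of Cartan type and a pair of Bruhat type.
\end{theorem}

Pairs of Cartan type are those of the Cartan--Dirac structure on a compact group. Pairs of Bruhat type, defined in Section \ref{subsec:types}, form an explicit family. Its members with vanishing \v{S}evera class are the compact Poisson Lie groups of Lu--Weinstein \cite{LW} and Levendorskii--Soibelman \cite{LS}. The theorem makes no assumption on the structure of $\dd$, and it becomes false if $\pi_1(M)=\mathbb{Z}$ is allowed. One may compare it with the theorem of Cartan--Schouten \cite{CS} on absolute parallelisms. Here no Riemannian metric is involved, and the $7$-sphere does not occur.

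Non-exact Dirac Lie groups lead to actions whose stabilizers are only coisotropic with respect to an invariant element $\beta\in S^2\dd$. We call the ideal $\beta^\sharp(\dd^*)$ the \emph{support} of $\beta$.

\begin{theorem}\label{th:B}
Let $\dd$ act effectively on a compact simply connected manifold, with $\beta$-coisotropic stabilizers, and suppose that the support of $\beta$ acts transitively. Then $\dd$ is the direct sum of a reductive Lie algebra and a Lie algebra $\fk_0\ltimes\fk_0^*$, with $\fk_0$ compact semisimple. Every stabilizer is induced from a coisotropic subalgebra of a compact Lie algebra, in the sense of Definition \ref{def:induced}.
\end{theorem}

From this we obtain, in Theorem \ref{th:C}, a classification of the effective Dirac Manin triples with $\h$ compact simple and with non-abelian support. Apart from a family built on $\h\ltimes\h^*$, they come from flag manifolds of real simple Lie groups on which $H$ acts transitively. For instance, the split form of $E_8$ defines a Dirac Lie group structure on $\on{Spin}(16)$, and $E_{6(-26)}$ defines one on the compact group $F_4$.

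The closest earlier results are the classification of compact Poisson Lie groups \cite{LS} and Delorme's classification of Manin triples in complex reductive Lie algebras \cite{De}. In both, a Lagrangian complement to $\g$ is part of the data. The metrics on $\fk_\CC$ for which $\fk$ is not isotropic were used by Klim\v{c}\'{\i}k \cite{Kl}. Homogeneous spaces for a given Dirac Lie group were classified in \cite{Ro,Me}. Our proofs rely on the normalizer fibration of Tits \cite{Ti} and on fixed point arguments familiar from the study of compact homogeneous spaces \cite{On,Wi}. These reduce Theorem \ref{th:A} to a dimension count in the centralizer of a maximal split torus, where a Lagrangian stabilizer leaves room only for compact and complex simple factors.

Some cases are not treated. We give no classification for infinite fundamental group. In the non-exact case we work modulo the ideal that acts trivially, and Theorem \ref{th:C} excludes abelian support. The latter includes the case $\beta=0$, which is the theory of arbitrary matched pairs.

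Section \ref{sec:prel} recalls the facts we need about Dirac Manin triples and quadratic Lie algebras. In Section \ref{sec:hom} we study transitive actions on compact simply connected manifolds. Theorems \ref{th:A} and \ref{th:B} are proved in Sections \ref{sec:exact} and \ref{sec:cois}. Section \ref{sec:simple} contains the classification for simple groups, with examples.

\section{Preliminaries}\label{sec:prel}

Lie algebras are real and finite-dimensional, and manifolds are connected. A \emph{metric} is a non-degenerate symmetric bilinear form, and a Lie algebra with an invariant metric is called \emph{quadratic}. A Lie algebra is \emph{compact} if it admits a positive definite invariant metric. We write $\Nor(\g)$ for the normalizer of a subalgebra $\g$.

\subsection{Dirac Manin triples}\label{subsec:triples}

If a quadratic Lie algebra $\dd$ acts on $M$ with coisotropic stabilizers, then $M\times\dd$ is a Courant algebroid \cite{LM1}. It is exact if and only if the action is transitive and the stabilizers are Lagrangian.

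Let $\dd$ be any Lie algebra and $\beta\in(S^2\dd)^\dd$. A subspace $\g$ is \emph{$\beta$-coisotropic} if $\beta^\sharp(\on{ann}\g)\subseteq\g$, or equivalently if $\beta$ has zero image in $S^2(\dd/\g)$. The support
\[ \ii=\beta^\sharp(\dd^*) \]
is an ideal, with a $\dd$-invariant metric given by $\langle\beta^\sharp\mu,x\rangle=\mu(x)$ for $x\in\ii$. The orthogonal space of $\g\cap\ii$ in $\ii$ is $\beta^\sharp(\on{ann}\g)$. Hence $\g$ is $\beta$-coisotropic if and only if $\g\cap\ii$ is coisotropic in $\ii$.

A \emph{Dirac Manin triple} $(\dd,\g,\h)_\beta$ is a vector space decomposition $\dd=\g\oplus\h$ into subalgebras, with $\g$ being $\beta$-coisotropic. Let $H$ be the simply connected group integrating $\h$. We will use the following results of \cite{LM2}.
\begin{enumerate}
\item[(i)] Dirac Lie group structures on $H$ are classified by the Dirac Manin triples $(\dd,\g,\h)_\beta$.
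\item[(ii)] The Lie algebra $\dd$ acts on $H$, with stabilizer $\g$ at the unit, and with $\h$ acting by left-invariant vector fields.
\item[(iii)] The Dirac Lie group is exact if and only if $\beta$ is non-degenerate and $\g$ is Lagrangian. It is then given by $(H\times\dd,\,H\times\g)$. Its \v{S}evera class is represented by the Cartan $3$-form for the restriction of the metric to $\h$.
\end{enumerate}
We call the triple \emph{effective} if the action in (ii) is effective, that is, if $\g$ contains no non-zero ideal of $\dd$. Dividing an arbitrary Dirac Manin triple by the largest such ideal gives an effective one.

\subsection{Quadratic Lie algebras}

For a semisimple Lie algebra $\s$ put
\[ T\s=\s\otimes\R[\eps]/(\eps^2)=\s\ltimes\eps\s\cong\s\ltimes\s^*. \]
If $\fj$ is an ideal of a quadratic Lie algebra, then $\fj^\perp$ is an ideal and $[\fj,\fj^\perp]=0$. The following lemma is standard (cf.~\cite{MR}).

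\begin{lemma}\label{lem:quad}
Let $\dd=\s\ltimes\fr$ be a Levi decomposition of a quadratic Lie algebra. Write $\s=\s'\oplus\s''$, where $\s'$ is the largest semisimple ideal of $\dd$.
\begin{enumerate}
\item[(a)] $\dd$ is the orthogonal sum of the ideals $\s'$ and $\s''\ltimes\fr$. The ideal $\fv=\fr\cap\fr^\perp$ commutes with $\fr$, and the metric identifies it with the coadjoint module $(\s'')^*$.
\item[(b)] If $\fr$ is abelian, then $\dd$ is the orthogonal sum of its center, of $\s'$, and of $\s''\ltimes\fv\cong T\s''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The intersection $\s'\cap(\s')^\perp$ is central in $\s'$, hence zero. Therefore $(\s')^\perp$ is the centralizer $\s''\ltimes\fr$ of $\s'$. The orthogonal space of $\fr$ inside $(\s')^\perp$ is an ideal isomorphic to $(\s'')^*$, so it is a sum of minimal ideals. None of these is semisimple. They are therefore abelian and contained in $\fr$.

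(b) We have $\langle[\dd,\fr],\fr\rangle=0$, so $[\dd,\fr]\subseteq\fv$. An $\s$-invariant complement of $\fv$ in $\fr$ is thus central. It is orthogonal to $[\dd,\dd]=\s'\oplus(\s''\ltimes\fv)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\dd=\fc\oplus\dd_1$ be an orthogonal sum of ideals, with $\fc$ compact semisimple. Let $\ff\subseteq\dd$ be a coisotropic subalgebra whose projection to $\dd_1$ is solvable. Then the projection of $\ff$ to $\fc$ is coisotropic in $\fc$, and is contained in $[\ff,\ff]$.
\end{lemma}

\begin{proof}
The projection of a coisotropic subspace to an orthogonal summand is coisotropic. The simple ideals of $\fc$ are mutually orthogonal and definite, so $\ff$ projects onto each of them. Hence the projection $\ff_1$ of $\ff$ to $\fc$ has trivial center. Being compact, it is semisimple. A sufficiently high term of the derived series of $\ff$ lies in $\fc$ and still projects onto $\ff_1$, so it equals $\ff_1$.
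\end{proof}

\subsection{Real semisimple Lie algebras}\label{subsec:real}

For a semisimple Lie algebra $\s$ with Cartan involution $\theta$, let $\s=\hat\fk\oplus\fa\oplus\n$ be an Iwasawa decomposition, with restricted root spaces $\s_\lambda$ (see \cite{Kn}). We put
\[ \fk=[\hat\fk,\hat\fk],\qquad \m=\text{centralizer of $\fa$ in $\hat\fk$},\qquad \z=\text{center of $\m$}. \]
All of these are direct sums over the simple ideals of $\s$.

\begin{lemma}\label{lem:satake}
We have $\dim\z+\dim\fa\ge 2\dim(\z\cap\fk)$. Equality holds if and only if every simple ideal of $\s$ is compact or complex.
\end{lemma}

\begin{proof}
We may assume that $\s$ is simple. The dimension of the center $\z\oplus\fa$ of $\m\oplus\fa$ is the number of white vertices in the Satake diagram. The dimension of $\fa$ is the number of white vertices after identifying those joined by an arrow. Thus $\dim\z\le\dim\fa$, with equality if and only if every white vertex lies on an arrow. This proves the inequality.

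By the list of Satake diagrams \cite{Ar}, $\dim\z=\dim\fa$ holds exactly for the compact algebras, the complex algebras, and $\mf{su}(p,q)$ with $0<p<q$. In the first two cases $\hat\fk=\fk$, and equality holds in the lemma. In the third case $\m$ consists of the block diagonal matrices $\on{diag}(t,t,X)$ of trace zero, with $t\in\mf{u}(1)^p$ and $X\in\mf{u}(q-p)$. Its center contains elements with $\on{tr}t\neq0$. These do not lie in $\fk=\mf{su}(p)\oplus\mf{su}(q)$, so the inequality is strict.
\end{proof}

\section{Compact homogeneous spaces}\label{sec:hom}

In this section $\dd$ is any Lie algebra acting transitively on a compact simply connected manifold $M$. The action integrates to the simply connected group $D$, and $M=D/G$ with $G$ closed and connected.

\subsection{Normalizers}

Fix a Levi decomposition $\dd=\s\ltimes\fr$, and use the notation of Section \ref{subsec:real} for $\s$. Choose an element $x$ in the positive chamber of $\fa$ on which the distinct weights of $\fa$ in $\wedge\dd$ take distinct values. Write
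\[ \dd=\dd_-\oplus\dd_0\oplus\dd_+ \]
according to the signs of the eigenvalues of $\on{ad}_x$. Then $\dd_0$ is the centralizer of $\fa$, and $\n\subseteq\dd_+$.

\begin{proposition}\label{prop:hom}
Every stabilizer $\g$ has the following properties:
\begin{enumerate}
\item[(a)] $\fk+\g=\dd$;
\item[(b)] the Lie algebra $\Nor(\g)/\g$ is compact;
\item[(c)] $[\dd,\fr]\subseteq\Nor(\g)$.
\end{enumerate}
Moreover, there is a point of $M$ whose stabilizer satisfies
\begin{enumerate}
\item[(d)] $\fa\subseteq\Nor(\g)$ and $\dd_+\subseteq\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Montgomery's theorem \cite{Mo}, a connected Lie group acting transitively on a compact manifold, with connected stabilizers, has a transitive compact subgroup. Hence every maximal compact subgroup of $D$ is transitive. Since $D$ is simply connected, $\fk$ is the Lie algebra of a maximal compact subgroup.

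(b) The Lie group $N_D(G)/G$ is a closed subset of $D/G$.

For (c) and (d), let $X\subseteq\mathbb{P}(\wedge^{\dim\g}\dd)$ be the set of lines defined by the stabilizers. It is a single $D$-orbit, and it is compact because it is an image of $M$. The line defined by $\g$ has stabilizer $\Nor(\g)$.

(c) The ideal $[\dd,\fr]$ is nilpotent and acts by nilpotent operators. Choose a chain of ideals $0=\fj_0\subset\fj_1\subset\cdots$ of $[\dd,\fr]$ with $\dim\fj_i=i$. Suppose that the fixed point set of $\fj_i$ in $X$ is non-empty, and let $\xi\in\fj_{i+1}\setminus\fj_i$. This fixed point set is compact and invariant under $\exp(t\xi)$. Since $\exp(t\xi)$ is polynomial in $t$, each of its orbits in projective space converges to a fixed point. So $\fj_{i+1}$ has a fixed point in $X$. By induction, so does $[\dd,\fr]$. Being an ideal, it then fixes all of $X$.

(d) Let $W$ be the span of the lines in $X$, and let $\lambda$ be the largest eigenvalue of $x$ on $W$. Some line in $X$ has a non-zero component in the $\lambda$-eigenspace. Its limit under $\exp(tx)$, as $t\to\infty$, is a point $[w]\in X$ with $x\cdot w=\lambda w$. By the choice of $x$, the vector $w$ is a weight vector for $\fa$. By maximality of $\lambda$, it is annihilated by $\dd_+$. Thus the corresponding stabilizer satisfies $\fa+\dd_+\subseteq\Nor(\g)$. By (b), $\on{ad}_x$ has no non-zero real eigenvalue on $\Nor(\g)/\g$. Hence $\dd_+\subseteq\g$.
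\end{proof}

\subsection{Effective actions}

\begin{lemma}\label{lem:eff}
Suppose that the action is effective.
\begin{enumerate}
\item[(a)] Let $\fk_1\subseteq\dd$ be a compact semisimple subalgebra that acts transitively. Then its centralizer in $\dd$ is compact, meets every stabilizer trivially, and acts on $\dd$ by semisimple operators.
\item[(b)] Every stabilizer satisfies $[\Nor(\g),[\dd,\fr]]\subseteq\g$. The ideal $[\dd,\fr]$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $M=K_1/L$. The $K_1$-invariant vector fields generate the free action of the compact group $N_{K_1}(L)/L$. They act skew-symmetrically on vector fields, for the $L^2$-product of an invariant Riemannian metric. This gives all three statements.

(b) By Proposition \ref{prop:hom}(b),(c), the image of $[\dd,\fr]$ in $\Nor(\g)/\g$ is a nilpotent ideal of a compact Lie algebra. It is therefore central, which is the first claim. In particular the derived algebra of $[\dd,\fr]$ is an ideal of $\dd$ contained in $\g$, so it vanishes.
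\end{proof}

\section{The exact case}\label{sec:exact}

\subsection{Two families of Manin pairs}\label{subsec:types}

A Manin pair is of \emph{Cartan type} if it is isomorphic to $(\ol{\h}\oplus\h,\,\h_\Delta)$, where $\h$ is compact semisimple with an invariant metric, and the bar reverses the sign of the metric. The subalgebra $0\oplus\h$ is a complement to the diagonal.

Now let $\h$ be compact simple, and let $B$ be the negative of its Killing form. For $c\in\{-1,0\}$ consider the Lie algebra
\[ \h\otimes\R[\eps]/(\eps^2-c), \]
which is $\h_\CC$ for $c=-1$ and $T\h$ for $c=0$. Its invariant metrics are
\begin{equation}\label{eq:metric}
\langle u+\eps v,\,u+\eps v\rangle=a\,B(u,u)+2b\,B(u,v)+ac\,B(v,v),
\end{equation}
where $a,b\in\R$ and $b^2-a^2c>0$. Let $\ft\subseteq\h$ be maximal abelian. For $c=-1$, let $\n_\ft$ be the nilradical of a Borel subalgebra containing $\ft_\CC$. For $c=0$, put $\n_\ft=\eps\ft^\perp$, the complement being taken with respect to $B$. In both cases $\n_\ft$ is isotropic, with orthogonal space $\ft\oplus\eps\ft\oplus\n_\ft$. Furthermore $\ft\oplus\eps\ft$ is abelian and normalizes $\n_\ft$.

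\begin{definition}
Let $\dd$ be an orthogonal sum of quadratic Lie algebras of this form, where $a,b,c$ may vary from one summand to the next. Denote by $\h,\ft,\n_\ft$ the direct sums of the corresponding subalgebras. Let
\[ \g=\n_\ft\oplus\ff, \]
where $\ff$ is any Lagrangian subspace of $\ft\oplus\eps\ft$ complementary to $\ft$. We say that the Manin pair $(\dd,\g)$ is of \emph{Bruhat type}.
\end{definition}

Since $\dd=\h\oplus\eps\ft\oplus\n_\ft$, the compact semisimple subalgebra $\h$ is a complement to $\g$. Note that $\ff$ need not respect the decomposition of $\dd$ into summands.

\subsection{Proof of Theorem \ref{th:A}}

Suppose that $(\dd,\g)$ is the direct sum of a pair of Cartan type and a pair of Bruhat type. Then $\g$ has a compact semisimple complement $\h$. By Section \ref{subsec:triples}, the pair comes from an exact Dirac Lie group structure on the compact simply connected group $H$. If $\g$ is also a stabilizer for a transitive action on a compact simply connected $M$, then the orbit map $H\to M$ is a local diffeomorphism of compact manifolds. It is thus a covering, and hence a diffeomorphism. It intertwines the $\dd$-actions, because both spaces are $D/G$.

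It remains to show that every pair $(\dd,\g)$ satisfying the hypothesis of the theorem is such a direct sum. All stabilizers are conjugate, so we may take $\g$ as in Proposition \ref{prop:hom}(d). We use the notation of Lemma \ref{lem:quad}, and we mark components in $\s'$ and $\s''$ by one and two primes.

\subsubsection{Reduction to the centralizer of $\fa$}

The metric is non-degenerate on $\dd_0$, and $\dd_+^\perp=\dd_0\oplus\dd_+$. Since $\g$ is Lagrangian and contains $\dd_+$, we have
\[ \g=\g_0\oplus\dd_+ \]
for a Lagrangian subalgebra $\g_0\subseteq\dd_0$. Put $\fc=[\m,\m]$ and $\fr_0=\fr\cap\dd_0$. Then
\[ \dd_0=(\fc'\oplus\fc''\oplus\z\oplus\fa)\ltimes\fr_0. \]
We have $\fk\cap(\dd_0\oplus\dd_+)=\fk\cap\m=\fc\oplus(\z\cap\fk)$. Intersecting the equality $\fk+\g=\dd$ with $\dd_0\oplus\dd_+$ therefore gives
\begin{equation}\label{eq:span}
\dd_0=\big(\fc'\oplus\fc''\oplus(\z\cap\fk)\big)+\g_0.
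\end{equation}

\subsubsection{Splitting off $\fc'$}

The Lie algebra $\dd_0$ is the orthogonal sum of the ideals $\fc'$ and
\[ \dd_1=(\fc''\oplus\z\oplus\fa)\ltimes\fr_0. \]
By Lemma \ref{lem:quad}(a), the ideal $\fv_0=\fv\cap\dd_0$ is the coadjoint module of $\fc''\oplus\z''\oplus\fa''$. Its summand $\fj\cong(\fc'')^*$ is an isotropic ideal of $\dd_0$, whose orthogonal space in $\dd_0$ is
\[ \fj^\perp=\fc'\oplus\big((\z\oplus\fa)\ltimes\fr_0\big). \]
The subalgebra $(\g_0\cap\fj^\perp)+\fj$ is Lagrangian in $\dd_0$, and its projection to $\dd_1$ is solvable. Its derived algebra lies in $\g_0$, since $[\fj,\fj^\perp]=0$. Lemma \ref{lem:split} now shows that $\g_0$ contains a coisotropic subalgebra $\g'$ of $\fc'$. As $\g_0$ is isotropic, $\g'$ is Lagrangian in $\fc'$, and
\[ \g_0=\g'\oplus\g_1 \]
with $\g_1$ Lagrangian in $\dd_1$.

Write $\fc'$ as the sum of a positive definite and a negative definite ideal. The Lagrangian subalgebra $\g'$ is the graph of an anti-isometric isomorphism between the two. Thus $(\fc',\g')$ is of Cartan type.

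\subsubsection{The dimension count}

Projecting \eqref{eq:span} to $\dd_1$ gives
\begin{equation}\label{eq:span1}
\dd_1=\big(\fc''\oplus(\z\cap\fk)\big)+\g_1.
\end{equation}
Since $\dim\dd_1=2\dim\g_1$, it follows that
\[ \dim\dd_1\le2\dim\fc''+2\dim(\z\cap\fk). \]
On the other hand, the description of $\fv_0$ shows that
\[ \dim\dd_1=2\dim\fc''+\dim(\z\oplus\fa)+\dim(\z''\oplus\fa'')+\dim(\fr_0/\fv_0). \]
Combining the two,
\[ \big[\dim(\z\oplus\fa)-2\dim(\z\cap\fk)\big]+\dim(\z''\oplus\fa'')+\dim(\fr_0/\fv_0)\le0. \]
The first term is non-negative by Lemma \ref{lem:satake}. Hence all three terms vanish, and the sum \eqref{eq:span1} is direct.

The vanishing of the first term shows that the simple ideals of $\s$ are compact or complex. The vanishing of the second shows that $\s''$ is compact. Then $\fa\subseteq\s'$ commutes with $\fr$, so the vanishing of the third gives $\fr=\fv$. For a complex simple ideal, $\m$ is abelian. Therefore $\fc'$ is the sum of the compact ideals of $\s'$, and
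\[ \dd=\fc'\oplus(\h_1)_\CC\oplus T\h_2 \]
with $\h_1$ and $\h_2=\s''=\fc''$ compact semisimple. Here $\ft_1=\z$ is maximal abelian in $\h_1$, and $\fa=\eps\ft_1$, $\dd_+=\n_{\ft_1}$. The indecomposable summands are mutually orthogonal, since they are perfect and commute.

\subsubsection{The subalgebra $\g_1$}

We now have $\dd_1=(\ft_1\oplus\eps\ft_1)\oplus T\h_2$, and $\g_1$ is complementary to $\ft_1\oplus\h_2$. Since $\g$ is Lagrangian, invariance of the metric gives $\Nor(\g)=[\g,\g]^\perp$. By Proposition \ref{prop:hom}(c), $[\g,\g]$ is thus orthogonal to $[\dd,\fr]=\eps\h_2$. This means that the projection of $\g$ to $\h_2$ is abelian.

Choose a maximal abelian subalgebra $\ft_2\subseteq\h_2$ containing this projection. Then $\g_1$ is orthogonal to $\n_{\ft_2}=\eps\ft_2^\perp$, and hence contains it. With $\ft=\ft_1\oplus\ft_2$ we obtain
\[ \g_1=\n_{\ft_2}\oplus\ff, \]
where $\ff\subseteq\ft\oplus\eps\ft$ is Lagrangian and complementary to $\ft$. So $\dd_+\oplus\g_1$ defines a pair of Bruhat type in $(\h_1)_\CC\oplus T\h_2$. This completes the proof. \qed

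\subsection{Consequences}

\begin{corollary}
In the situation of Theorem \ref{th:A}, the manifold $M$ is determined by the Lie algebra $\dd$ alone. If the \v{S}evera class of $M\times\dd$ vanishes, then $(\dd,\g,\h)$ is a Manin triple, and $M$ is a compact Poisson Lie group.
\end{corollary}

\begin{proof}
The Lie algebra $\h$ can be read off from the decomposition $\dd=\fc'\oplus(\h_1)_\CC\oplus T\h_2$. For $H$ compact semisimple, the Cartan $3$-form identifies the invariant symmetric forms on $\h$ with $H^3(H,\R)$. So the \v{S}evera class vanishes only if $\h$ is isotropic.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $H$ be compact, simple and simply connected. Up to isomorphism, the exact Dirac Lie group structures on $H$ are the following:
\begin{enumerate}
\item[(a)] the Cartan--Dirac structures for the metrics $aB$, $a\ne0$;
\item[(b)] those with $\dd=\h_\CC$ or $\dd=T\h$, with metric \eqref{eq:metric}, and with
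\[ \g=\n_\ft\oplus\{\Phi v+\eps v\mid v\in\ft\},\qquad\Phi\in\on{End}(\ft). \]
Here $\Phi$ is skew-symmetric if $a=0$. If $a\neq0$, then $(b^2-a^2c)^{-1/2}(a\Phi+b)$ is orthogonal.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:A} to $M=H$. Since $\dim H^3(H,\R)=1$, the group provided by the theorem is simple. Thus $(\dd,\g)$ is of Cartan type or of Bruhat type, with a single factor.

In the Cartan case, a simple subalgebra of half the dimension is either one of the two summands or the graph of an automorphism. Every automorphism of a compact simple Lie algebra has a non-zero fixed vector, so a graph is never complementary to the diagonal (cf.~\cite{ARZ}).

In the Bruhat case, the given complement $\h$ is conjugate under $D$ to the standard one, since both are maximal compact semisimple subalgebras. The standard one acts transitively on $D/G$, so the conjugating element can be taken in $G$. Finally, the graph of $\Phi$ is Lagrangian if and only if $a\Phi^*\Phi+b(\Phi+\Phi^*)+ac=0$. This is the stated condition.
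\end{proof}

For $a=0$ this is the list of Levendorskii--Soibelman \cite{LS}.

In the holomorphic setting, any trivialization of a Courant algebroid over a compact manifold is closed under the bracket. This gives a counterpart of Wang's theorem \cite{Wa} on complex parallelizable manifolds.

\begin{corollary}
Let $M$ be a compact simply connected complex manifold. Suppose that $M$ carries an exact holomorphic Courant algebroid which is trivial as a holomorphic vector bundle. Then $M$ is a compact semisimple Lie group with an invariant complex structure, as in \cite{Sa}.
\end{corollary}

\begin{proof}
The inner products of global holomorphic sections are constant. Hence the Courant bracket is skew-symmetric on these sections, and makes them a complex quadratic Lie algebra $\dd$. The anchor is a transitive holomorphic action with Lagrangian stabilizers. Apply Theorem \ref{th:A} with the real part of the metric. The resulting group acts freely and transitively by biholomorphisms.
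\end{proof}

\begin{example}
If $\pi_1(M)$ is finite, Theorem \ref{th:A} applies to the universal cover. For infinite $\pi_1(M)$ it fails. Let $\dd=\mf{sl}(2,\CC)\oplus\ol{\mf{sl}(2,\CC)}$, and let $\g$ be the Lagrangian subalgebra of pairs of upper triangular matrices with equal diagonals. Then $D/G$ is the quotient of $(\CC^2\setminus0)\times(\CC^2\setminus0)$ by the diagonal action of $\CC^\times$. Dividing further by $(v,w)\mapsto(2v,w)$ gives $M\cong S^3\times S^2\times S^1$. Since $\pi_2(M)\ne0$, no cover of $M$ is a Lie group.
\end{example}

\section{Coisotropic stabilizers}\label{sec:cois}

\subsection{Induced subalgebras}

Let $\dd=\dd_{\rm red}\oplus T\fk_0$, with $\dd_{\rm red}$ reductive and $\fk_0$ compact semisimple. Let $\beta\in(S^2\dd)^\dd$, and assume that its component in $S^2(T\fk_0)$ is non-degenerate. There are no mixed components, since $T\fk_0$ has trivial center. We rescale $\eps$ on each simple factor so that $b=1$ in \eqref{eq:metric}. The component of $\beta$ in $S^2(T\fk_0)$ is then
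\begin{equation}\label{eq:betaT}
\sum_j(e_j\otimes\eps e_j+\eps e_j\otimes e_j)\quad\text{modulo } S^2(\eps\fk_0),
\end{equation}
for any $B$-orthonormal basis $e_j$ of $\fk_0$.

Let $\p_1\subseteq\dd_{\rm red}$ be a parabolic subalgebra, and let $\fu_1$ be the ideal of $\p_1$ generated by the restricted root spaces that it contains. Thus $\fu_1$ is the sum of the nilpotent radical of $\p_1$ and the non-compact simple ideals of a Levi factor. Let $\ft\subseteq\fk_0$ be an abelian subalgebra, with centralizer $\Cen(\ft)\subseteq\fk_0$. We call
\[ \p=\p_1\oplus\big(\Cen(\ft)\ltimes\eps\fk_0\big),\qquad\fu=\fu_1\oplus\eps\ft^\perp \]
a \emph{standard pair}. The subspace $\fu$ is an ideal of $\p$, and
\[ \fe=\p/\fu\cong(\p_1/\fu_1)\oplus\Cen(\ft)\oplus\eps\ft \]
is a compact Lie algebra. Indeed, $\p_1/\fu_1$ is a quotient of the centralizer of $\fa$ in $\dd_{\rm red}$.

The image of $\beta$ in $S^2(\dd/\fu)$ lies in $S^2\fe$. For $T\fk_0$ this follows from \eqref{eq:betaT}, using a basis adapted to $\ft\oplus\ft^\perp$. For $\dd_{\rm red}$ it follows from $\fa$-invariance, since $\fu_1$ contains one of any two opposite root spaces. We denote this image by $\beta_\fe$.

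\begin{definition}\label{def:induced}
Given a standard pair and a subalgebra $\ff\subseteq\fe$, the pre-image $\g\subseteq\p$ of $\ff$ is called the \emph{induced} subalgebra.
\end{definition}

Since $\fe/\ff$ embeds in $\dd/\g$, the induced subalgebra is $\beta$-coisotropic if and only if $\ff$ is $\beta_\fe$-coisotropic.

\subsection{The support}

\begin{proposition}\label{prop:support}
Let $\dd$ act effectively and transitively on a compact simply connected manifold, and let $\ii$ be the support of $\beta\in(S^2\dd)^\dd$. Then $\ii$ is the orthogonal sum of its center and of ideals $\dd_1,\ldots,\dd_m$. Each $\dd_j$ is either simple, or isomorphic to $T\fk_j$ with $\fk_j$ compact simple. Moreover
\[ \dd=\dd_1\oplus\cdots\oplus\dd_m\oplus\fc, \]
where $\fc$ is the centralizer of $[\ii,\ii]$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:hom}. We first show that the radical $\fr\cap\ii$ of $\ii$ is abelian. By Lemma \ref{lem:eff}(b), the ideal $\fw=[\dd,\fr]\cap\ii$ is abelian. For $z\in\fr\cap\ii$ we have, with orthogonal spaces taken in $\ii$,
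\[ [z,\ii]\subseteq\fw,\qquad[z,\fw]\subseteq\fw^\perp,\qquad[z,\fw^\perp]=0. \]
The first inclusion is clear. The second follows from $[\fw,\fw]=0$ by invariance of the metric, and the third follows in the same way from the first. Hence $\on{ad}_z$ is nilpotent on $\ii$. If $z$ commutes with $\fk$, then $\on{ad}_z$ is also semisimple by Lemma \ref{lem:eff}(a), so $z$ is central in $\ii$. Now $\fr\cap\ii$ is the sum of its $\fk$-invariant part and of $[\fk,\fr\cap\ii]\subseteq\fw$. It is therefore abelian.

By Lemma \ref{lem:quad}(b), $\ii$ is the orthogonal sum of its center and of ideals $\dd_j$, each equal to $\s_j$ or $T\s_j$ for a simple ideal $\s_j$ of $\s$. Each $\dd_j$ is a perfect ideal of $\ii$, hence an ideal of $\dd$.

Suppose that $\dd_j=T\s_j$ with $\s_j$ non-compact. The restricted root spaces of $\s_j$ and their brackets span a non-zero ideal of $\s_j$. It follows that $[\fa+\n,\s_j]=\s_j$. Take $\g$ as in Proposition \ref{prop:hom}(d). Since $\eps\s_j\subseteq[\dd,\fr]$, Lemma \ref{lem:eff}(b) gives
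\[ \eps\s_j=[\fa+\n,\eps\s_j]\subseteq\g. \]
But $\eps\s_j$, the radical of $\dd_j$, is an ideal of $\dd$. This contradicts effectiveness.

Finally, $\dd$ acts on $\dd_j$ by derivations preserving the metric. We claim that these are inner. This is clear if $\dd_j$ is simple. If $\dd_j=T\fk_j$, then by Whitehead's lemma we may subtract an inner derivation and assume that $\fk_j$ is annihilated. The derivation is then $\fk_j$-equivariant, so it acts on the radical $\eps\fk_j$ by a scalar. This scalar vanishes because the pairing between $\fk_j$ and $\eps\fk_j$ is preserved. As the $\dd_j$ have trivial center, the decomposition of $\dd$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}

Since $\ii$ acts transitively, Proposition \ref{prop:hom}(a) shows that $[\ii,\ii]$ contains a transitive compact semisimple subalgebra. By Lemma \ref{lem:eff}(a), the ideal $\fc$ in Proposition \ref{prop:support} is compact. Hence $\dd=\dd_{\rm red}\oplus T\fk_0$, and $\beta$ is non-degenerate on $T\fk_0$.

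We must find a standard pair with $\fu\subseteq\g\subseteq\p$. Inner automorphisms take standard pairs to standard pairs, so we may choose $\g$ as in Proposition \ref{prop:hom}(d). Then $\g$ is a sum of $\fa$-weight spaces and contains $\n$. The weight spaces of $\dd$ for non-zero weights are the restricted root spaces $\s_\lambda\subseteq\dd_{\rm red}$.

Suppose that $\g$ contains a non-zero element $y\in\s_{-\lambda}$ with $\lambda>0$. Then $y$ and $\theta y\in\n$ generate a copy of $\mf{sl}(2,\R)$ in $\g$. The corresponding Weyl group element preserves $\g$ and maps $\s_\lambda$ onto $\s_{-\lambda}$. Thus $\s_{-\lambda}\subseteq\g$.

It follows that the root spaces contained in $\g$, together with the centralizer of $\fa$ in $\dd_{\rm red}$, span a subalgebra $\p_1$. It contains a minimal parabolic subalgebra, so it is parabolic. By construction,
\[ \fu_1\subseteq\g\subseteq\p_1\oplus T\fk_0. \]

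Next, define a subspace $\ft\subseteq\fk_0$ by $\g\cap\eps\fk_0=\eps\ft^\perp$. Let $\on{pr}\colon\dd\to\fk_0$ be the projection. By Lemma \ref{lem:eff}(b) we have $[\g,\eps\fk_0]\subseteq\g$. Hence $[\on{pr}\g,\fk_0]\subseteq\ft^\perp$, which says that $\on{pr}\g$ commutes with $\ft$.

For $t\in\ft$, the functional $\eps v\mapsto B(t,v)$ on $\eps\fk_0$ vanishes on $\g\cap\eps\fk_0$. It therefore extends to an element $\mu\in\on{ann}\g$. Then $\beta^\sharp\mu\in\g$, and \eqref{eq:betaT} gives $\on{pr}(\beta^\sharp\mu)=t$. So $\ft\subseteq\on{pr}\g$. We conclude that $\ft$ is abelian and that $\on{pr}\g\subseteq\Cen(\ft)$.

The standard pair defined by $\p_1$ and $\ft$ thus satisfies $\fu\subseteq\g\subseteq\p$. Hence $\g$ is induced from the $\beta_\fe$-coisotropic subalgebra $\g/\fu$ of $\fe$. \qed

\section{Dirac Lie group structures on compact simple groups}\label{sec:simple}

\subsection{The classification}

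In this section $H$ is compact, simple and simply connected.

\begin{theorem}\label{th:C}
Every effective Dirac Manin triple $(\dd,\g,\h)_\beta$ with non-abelian support has the following form.
\begin{enumerate}
\item[(a)] We have $\dd=\dd_1\oplus\fc$ and $\beta=\beta_1+\beta_\fc$, with $\fc$ compact and $\beta_1$ non-degenerate. Either $\dd_1=T\h$, or $\dd_1$ is a simple real Lie algebra and $\h$ is an ideal of a maximal compact subalgebra of $\dd_1$.
\item[(b)] There is a standard pair $(\p,\fu)$ in $\dd$ with $\h+\p=\dd$ and $\h\cap\fu=0$. The image $\fb$ of $\h\cap\p$ in $\fe=\p/\fu$ is an ideal.
\item[(c)] The subalgebra $\g$ is induced from a $\beta_\fe$-coisotropic subalgebra $\ff\subseteq\fe$ complementary to $\fb$.
\end{enumerate}
Conversely, all such data define a Dirac Manin triple with non-abelian support. It is effective if and only if $\g\cap\fc=0$ and, in the case $\dd_1=T\h$, also $\eps\h\not\subseteq\g$.
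\end{theorem}

\begin{proof}
Consider the action of $\dd$ on $H$. Choose the Levi factor $\s$ and its Cartan involution so that $\h\subseteq\fk$. The compact group generated by $\fk$ contains the right translations and preserves a Riemannian metric on $H$. We now use the theorem of Ochiai--Takahashi \cite{OT}: for a one-sided invariant metric on a compact connected simple Lie group, the identity component of the isometry group consists of products of left and right translations. It follows that $\h$ is an ideal of $\fk$, and hence of $\hat\fk$. In particular $\h$ lies in a single simple ideal of $\s$. It therefore lies in one of the summands $\dd_1,\ldots,\dd_m,\fc$ of Proposition \ref{prop:support}. Note that $m\ge1$, as $\ii$ is not abelian.

Suppose that $\h\subseteq\fc$. Then $[\ii,\ii]$ commutes with $\h$. By Lemma \ref{lem:eff}(a) it is compact, hence semisimple, and it meets $\g$ trivially. On the other hand, Lemma \ref{lem:split} applied to $\g\cap\ii\subseteq\ii$ shows that $\g$ contains a coisotropic subalgebra of $[\ii,\ii]\neq0$. This is a contradiction.

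So we may assume $\h\subseteq\dd_1$. If $\dd_1$ is not simple, then $\h$ is a Levi factor of it, and $\dd_1=T\h$. The sum of the other summands commutes with $\h$, so it is compact. Calling this sum $\fc$, we obtain (a).

The support contains $\h$, so Theorem \ref{th:B} applies. Thus $\g$ is induced from a $\beta_\fe$-coisotropic subalgebra $\ff$, for some standard pair. Since $\fu\subseteq\g\subseteq\p$, the condition $\dd=\g\oplus\h$ is equivalent to
\[ \h+\p=\dd,\qquad\h\cap\fu=0,\qquad\fe=\fb\oplus\ff. \]
If $\dd_1=T\h$, then $\fb=\Cen(\ft)$, which is an ideal of $\fe$. If $\dd_1$ is simple, choose $\fa$ and $\n$, for our Cartan involution, inside $\p$. Then $\fe$ is spanned by the image of $\hat\fk\cap\p$ and by central elements. Since $\h\cap\p$ is an ideal of $\hat\fk\cap\p$, it follows again that $\fb$ is an ideal. This proves (b), (c) and the converse.

It remains to check the criterion for effectiveness. The condition $\g\cap\fc=0$ is necessary by Lemma \ref{lem:eff}(a), and the condition on $\eps\h$ is necessary because $\eps\h$ is an ideal. An ideal of $\dd$ that is not contained in $\fc$ contains the unique minimal ideal of $\dd_1$, which is $\dd_1$ or $\eps\h$. Hence the conditions are also sufficient.
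\end{proof}

\begin{remark}
Condition (c) can be made explicit. Choose an ideal $\fb'\subseteq\fe$ complementary to $\fb$. Then $\ff$ is the graph of a Lie algebra homomorphism $\psi\colon\fb'\to\fb$. It is coisotropic if and only if
\begin{equation}\label{eq:psi}
(\on{id}_\fb-\psi)(\beta_\fe)=0\quad\text{in }S^2\fb,
\end{equation}
where $\on{id}_\fb-\psi$ denotes the map $\fb\oplus\fb'\to\fb$, $u+v\mapsto u-\psi(v)$.
\end{remark}

\subsection{Examples}

\subsubsection{The compact and complex forms}

Let $\dd_1=\h$. Then $\p=\dd$, $\fu=0$ and $\fb=\h$. Equation \eqref{eq:psi} reads $\psi(\beta_\fc)=-\beta_1$, so $\psi\colon\fc\to\h$ is surjective. By effectiveness it is an isomorphism. This is the Cartan--Dirac structure.

For $\dd_1=\h_\CC$, the condition $\h\cap\fu=0$ forces $\p\cap\dd_1$ to be a Borel subalgebra, and $\fb=\ft$. Taking $\fc=0$ gives the structures with $\dd=\h_\CC$ in Corollary \ref{cor:simple}(b).

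\subsubsection{Real forms with maximal compact subalgebra $\h$}

Suppose that $\dd_1$ is simple, neither compact nor complex, and that $\h$ is its maximal compact subalgebra. The possibilities are as follows \cite{Kn}.
\[
\begin{array}{l|l|l}
\dd_1&\h&\m\\ \hline
\mf{sl}(n,\R),\ n=3\text{ or }n\ge5&\mf{so}(n)&0\\
\mf{so}(n,1),\ n\ge5&\mf{so}(n)&\mf{so}(n-1)\\
\mf{sl}(n,\mathbb{H}),\ n\ge3&\mf{sp}(n)&\mf{sp}(1)^n\\
\mf{e}_{6(6)}&\mf{sp}(4)&0\\
\mf{e}_{7(7)}&\mf{su}(8)&0\\
\mf{e}_{8(8)}&\mf{so}(16)&0\\
\mf{e}_{6(-26)}&\mf{f}_4&\mf{so}(8)\\
\mf{f}_{4(-20)}&\mf{so}(9)&\mf{so}(7)
\end{array}
\]
The condition $\h\cap\fu=0$ forces $\p$ to be minimal parabolic. Thus $\fb=\m$, and we may take $\fb'=\fa\oplus\fc$. By \eqref{eq:psi}, the homomorphism $\psi$ is surjective. In every row $\m$ is semisimple or zero, so $\psi(\fa)=0$. By effectiveness, $\psi$ identifies $\fc$ with $\m$. Up to isomorphism and rescaling of $\beta$, each row therefore gives exactly one effective Dirac Manin triple with non-abelian support:
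\[ \dd=\dd_1\oplus\ol{\m},\qquad\g=\m_\Delta\oplus\fa\oplus\n. \]
Here $\g/\g^\perp\cong\fa$, so none of these Dirac Lie groups is exact.

\subsubsection{Stiefel manifolds}

The parabolic subalgebra need not be minimal. Let $\dd_1=\mf{so}(n,p)$ and $\h=\mf{so}(n)$, with $n\ge5$ and $2\le p\le n$. Take the parabolic subalgebra stabilizing a null $p$-plane. The corresponding flag manifold is the Stiefel manifold $\on{SO}(n)/\on{SO}(n-p)$, and $\fb=\mf{so}(n-p)$. With $\fc=\ol{\fb}$ we have $\fe=\fb\oplus\R\oplus\ol{\fb}$, and $\ff=\fb_\Delta\oplus\R$ satisfies (c). For $p=n$, the underlying action of $\dd$ is the lift to $\on{Spin}(n)$ of the fractional linear action of $\mf{so}(n,n)$ on $\on{SO}(n)$.

\end{document}
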